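\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Jst}{J_{\mathrm{std}}}
\newcommand{\hs}{\vskip.1in}

\title[Nearby Klein bottles by length and area]{A length--area proof of the nearby Lagrangian conjecture for the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D35, 32Q65}
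\keywords{Nearby Lagrangian conjecture, Klein bottle, taming forms, length--area method}

\begin{document}

\begin{abstract}
    We give a short proof of the nearby Lagrangian conjecture for the Klein bottle, a recent theorem of Gao, Wu, and Yuan.
    An elementary length--area estimate shows that, for one suitable almost complex structure on the double cover, Gromov's holomorphic spheres are graphs near the Lagrangian.
    Thurston's construction of symplectic forms and Moser's argument then give the isotopy.
    The proof uses neither punctured holomorphic curves nor the known case of the torus, which follows by the same argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section-intro}

According to Arnold's nearby Lagrangian conjecture, the zero section should be the only closed exact Lagrangian in the cotangent bundle of a closed manifold, up to Hamiltonian isotopy.
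We give a new proof of the following case.

\begin{theorem}[Gao--Wu--Yuan \cite{GWY}]\label{thm-main}
    Let $L$ be a closed connected embedded exact Lagrangian in the cotangent bundle $T^*K$ of the Klein bottle.
    Then a smooth Hamiltonian isotopy, supported in a fixed compact subset of $T^*K$, takes $L$ to the zero section.
\end{theorem}

The homotopy type of a nearby Lagrangian is known for every base.
Following Fukaya, Seidel, and Smith \cite{FSS} and Nadler \cite{Nadler}, Abouzaid and Kragh \cite{Abouzaid,Kragh,AK} showed that a closed connected exact Lagrangian in the cotangent bundle of a closed connected manifold projects to the base by a homotopy equivalence.
A counterexample to the conjecture itself has been announced in high dimension \cite{OpenAI}.

In dimension four, the conjecture holds for $S^2$ by Hind \cite{Hind}, for $\mathbb{RP}^2$ (see Hind, Pinsonnault, and Wu \cite{HPW}), and for $T^2$ by Dimitroglou Rizell, Goodman, and Ivrii \cite[Theorem~B]{DRGI}.
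Adaloglou, Bargall\'o i G\'omez, and Hauber \cite{ABH} treat an analogue for pinwheels.

The closest work is \cite{GWY}.
There the torus theorem is first applied to the lift of $L$ to $T^*T^2$.
The neck-stretching analysis of \cite{DRGI} is then repeated equivariantly: it involves SFT compactness, the classification of the limit buildings, transversality and intersection theory for four families of planes, and a smoothing of their ends.
The outcome is a pair of sphere rulings meeting the lifted torus in circles.
We keep the double cover and the compactification to $S^2\times S^2$ from \cite{GWY}, but need neither the torus theorem nor this analysis.
Apart from textbook material, we use three results: the homotopy equivalence above, Gromov's rulings of $S^2\times S^2$, and, to straighten circles in a cylinder, Grayson's theorem on curve shortening.

\subsection*{Outline of the proof}

It suffices to join the lift $E\subset T^*T^2$ of $L$ to the zero section $Z$ through Lagrangian tori invariant under the covering involution.
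The main point is that the intermediate tori need not be Lagrangian for $\omega$.
By Moser's argument, it is enough that each be Lagrangian for \emph{some} exact form which is standard at infinity and tames an almost complex structure also tamed by $\omega$.
Thurston's construction supplies such a form for any torus made of essential circles in the fibers of a fibration by holomorphic cylinders.

We choose an almost complex structure $J_1$ which is standard in a Weinstein neighborhood of $E$.
There are then two fibrations with $J_1$-holomorphic fibers to work with.
One is a coordinate projection of the Weinstein neighborhood, and every torus fibered by it can be straightened to $E$.
The other is one of Gromov's rulings, and every torus fibered by it can be straightened to $Z$ while $J_1$ is deformed to the standard structure.
So we only need a single torus which is fibered by both.
Once the Weinstein neighborhood has been enlarged by a fixed rescaling, a length--area estimate shows that the ruling leaves are graphs near $E$, and the torus is swept out by one circle from each of a loop of these graphs.

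Fibering a Lagrangian torus by a ruling and then changing the symplectic form is the strategy of \cite{DRGI} and of Cieliebak and Schwingenheuer \cite{CS}, and goes back to Ivrii's thesis; our rescaling is a finite substitute for their stretched neck.
The construction of taming forms is due to Thurston \cite{Thurston} and Gompf \cite{Gompf}.
Submanifolds which are Lagrangian for some K\"ahler form were studied by Duval and Sibony \cite{DS}.

\subsection*{Structure of the paper}

Section~\ref{section-cover} states the equivariant isotopy result and sets up the rulings.
Section~\ref{section-length} contains the length--area estimate and produces the doubly fibered torus.
Section~\ref{section-moser} turns paths of fibered tori into Lagrangian isotopies, and Section~\ref{section-descent} deduces Theorem~\ref{thm-main}.
The straightening lemma is proved in Appendix~\ref{appendix}.

\section{The orientation cover and the rulings}\label{section-cover}

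\subsection{The orientation cover and rescaling}

Let $\A=\C/\Z$ be the flat cylinder, with core $S^1=\R/\Z$.
We identify $X=T^*T^2$ with $\A\times\A$ and write
\[
    z=x+iu,\qquad w=y+iv,\qquad \lambda=-u\,dx-v\,dy,\qquad \omega=d\lambda=dx\wedge du+dy\wedge dv,
\]
so that $(-u,-v)$ are the momenta.
Let $\Jst$ be the complex structure of $\A\times\A$, and put $r=\sqrt{u^2+v^2}$ and $X_a=\{r\le a\}$.
The zero section is $Z=S^1\times S^1$, and its two factors give a basis $e_1,e_2$ of $H_1(X;\Z)$.
We have $T^*K=X/\sigma$, where
\[
    \sigma(z,w)=(z+\tfrac12,-w).
\]
This involution preserves $\lambda$, $\Jst$, and $r$.
The word \emph{invariant} always refers to $\sigma$.
All tori are embedded, and all paths are smooth.

Call an embedding $\iota:X_\epsilon\to X$ \emph{adapted} if it is symplectic, commutes with $\sigma$, and satisfies $\iota_*e_j=\pm e_j$ for $j=1,2$.
Theorem~\ref{thm-main} will follow from the next result, whose proof is completed in Section~\ref{section-moser}.

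\begin{proposition}\label{prop-equivariant}
    If $\iota$ is adapted, then $Z$ and $\iota(Z)$ are joined by a path of invariant Lagrangian tori.
\end{proposition}

\begin{lemma}\label{lemma-lift}
    For $L$ as in Theorem~\ref{thm-main}, the preimage of $L$ in $X$ is $\iota(Z)$ for some adapted $\iota$.
\end{lemma}
\begin{proof}
    By the theorem of Abouzaid and Kragh, the inclusion $L\subset T^*K$ is a homotopy equivalence, so $L$ is a Klein bottle.
    Weinstein's theorem extends a diffeomorphism $K\to L$ to a symplectic embedding $X_\epsilon/\sigma\to X/\sigma$.
    The induced automorphism of $\pi_1(K)$ preserves $\pi_1(T^2)$, the only abelian subgroup of index two.
    Hence the embedding lifts to an embedding $\iota:X_\epsilon\to X$ commuting with $\sigma$.
    The automorphism $\iota_*$ of $\Z^2$ commutes with $\sigma_*=\operatorname{diag}(1,-1)$, and so $\iota_*e_j=\pm e_j$.
\end{proof}

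Fix an adapted $\iota$, and choose $\Lambda>0$ with $\iota(X_\epsilon)\subset\Int X_{\Lambda\epsilon/4}$.
Put $n=3\Lambda+1$ and $R=\Lambda n$, and let $\delta:X\to X$ multiply $(u,v)$ by $4n/\epsilon$.
Then $\delta\iota\delta^{-1}$ is again adapted, and dilations join $\iota(Z)$ to $\delta\iota(Z)$ through invariant Lagrangian tori.
In proving Proposition~\ref{prop-equivariant}, we may therefore assume that
\begin{equation}\label{eq-scale}
    \iota:X_{4n}\longrightarrow\Int X_R,\qquad n>1,\qquad 3R<n^2.
\end{equation}

\subsection{The two rulings}

Choose a path $J_t$, $0\le t\le1$, of invariant $\omega$-compatible almost complex structures on $X$, all equal to $\Jst$ outside $X_R$, with
\[
    J_0=\Jst,\qquad J_1=\iota_*\Jst\quad\text{on }\iota(X_{4n}).
\]
As usual, one obtains it by patching and interpolating invariant metrics and applying the polar decomposition.

We use Gromov's theorem in the following form \cite[2.4.A$_1$]{Gromov}; see also \cite[Sections~9.4--9.5]{MS}.
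Give $Y=S^2\times S^2$ a product symplectic form with factors of equal area.
For any compatible $J$, the $J$-holomorphic spheres in each of the classes $[\mathrm{pt}\times S^2]$ and $[S^2\times\mathrm{pt}]$ are the leaves of a smooth foliation, which depends smoothly on $J$.
Two spheres from different classes meet in exactly one point, transversely.

\begin{lemma}\label{lemma-rulings}
    There is an isotopy $\Phi_t$ of $X$ commuting with $\sigma$, with $\Phi_0=\id$, such that the oriented cylinders $\Phi_t(\{z\}\times\A)$ and $\Phi_t(\A\times\{w\})$ are $J_t$-holomorphic.
    The part of each cylinder in $X_R$ has $\omega$-area at most $3R$.
\end{lemma}
\begin{proof}
    Compactify $\A\cong\C^*$ to $S^2=\C^*\cup\{0,\infty\}$.
    Then $X=Y\setminus D$, where $D$ is a union of four spheres, and $\sigma$ and $J_t$ extend to $Y$.
    Extend $dx\wedge du$ from $\{|u|\le R\}$ to an area form on $S^2$ of total area $3R$.
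    The resulting product form on $Y$ equals $\omega$ on $X_R$ and is compatible with every $J_t$.
    Thus Gromov's theorem applies.
    All leaves have area $3R$, and the four spheres of $D$ are leaves.

    Send $(p,q)\in Y$ to the point where the $J_t$-leaf of class $[\mathrm{pt}\times S^2]$ through $(p,\infty)$ meets the $J_t$-leaf of class $[S^2\times\mathrm{pt}]$ through $(\infty,q)$.
    This defines an isotopy of $Y$ which starts at the identity, preserves each sphere of $D$, and carries the $J_0$-foliations to the $J_t$-foliations.
    In terms of its generating vector field $\xi_t$, the last two properties say that $\xi_t$ is tangent to the four spheres, and that on $[0,1]\times Y$ the bracket with $\partial_t+\xi_t$ preserves the sections of each of the two plane fields tangent to the leaves.
    These conditions are convex in $\xi_t$ and are preserved by $\sigma$.
    The flow of $\frac12(\xi_t+\sigma_*\xi_t)$ therefore has the same properties and commutes with $\sigma$.
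    Let $\Phi_t$ be its restriction to $X$.
    It respects the orientations of the leaves by continuity in $t$.
\end{proof}

We call $\Phi_1(\{z\}\times\A)$ the \emph{vertical leaves} and $\Phi_1(\A\times\{w\})$ the \emph{horizontal leaves}.

\section{Length--area argument}\label{section-length}

A torus $N\subset X$ is \emph{$z$-fibered} if $z|_N$ is a submersion onto an embedded essential circle in $\A$, and each of its fibers is an essential circle in the corresponding cylinder $\{z\}\times\A$.
We define \emph{$w$-fibered} tori by exchanging $z$ and $w$.
Such tori are not required to be Lagrangian.
In this section we prove the following.

\begin{proposition}\label{prop-torus}
    There is an invariant $w$-fibered torus $T'\subset\{|u|\le n,\ v=0\}$ such that $T=\Phi_1^{-1}(\iota(T'))$ is $z$-fibered.
\end{proposition}

\subsection{The leaves near the Lagrangian}

\begin{lemma}\label{lemma-graph}
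    Let $c\in S^1$, and let $\Sigma$ be the vertical leaf through $\iota(c,0)$.
    Then $\iota^{-1}(\Sigma)$ contains the graph $\{z=g_c(w)\}$ of a null-homotopic holomorphic map
    \[
        g_c:\{w\in\A:|v|\le n\}\longrightarrow\{z\in\A:|u|<n\},\qquad g_c(0)=c.
    \]
    The same holds for horizontal leaves, with $z$ and $w$ exchanged.
\end{lemma}
\begin{proof}
    We will not use $\sigma$, so by symmetry it is enough to treat vertical leaves.
    The set $S=\iota^{-1}(\Sigma)\cap\Int X_{4n}$ is a properly embedded complex curve in $\Int X_{4n}$.
    Its Euclidean area equals its $\omega$-area, which is less than $n^2$ by Lemma~\ref{lemma-rulings} and \eqref{eq-scale}.
    Since $H_1(\Sigma)$ maps isomorphically onto $\Z e_2$ and $\iota$ is adapted,
    \begin{equation}\label{eq-period}
        \oint_\gamma dx=0\qquad\text{for every loop $\gamma$ in $S$}.
    \end{equation}

    \hs
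    \noindent\emph{Step 1: A short slice.}
    The coarea inequality gives
    \[
        \int_n^{2n}\operatorname{length}\bigl(S\cap\{|v|=a\}\bigr)\,da<n^2.
    \]
    By Sard's theorem, we can choose $a\in(n,2n)$ such that $\pm a$ are regular values of $v|_S$ and the curve $\Gamma=S\cap\{|v|=a\}$ has length $\ell<n$.
    Let $P$ be the component of $S\cap\{|u|<n,\ |v|\le a\}$ containing $(c,0)$.
    It is a surface with boundary $P\cap\Gamma$.

    \hs
    \noindent\emph{Step 2: The surface $P$ is compact.}
    Let $b\in u(P)$ be a regular value of $u|_S$.
    We claim that $b\in u(\Gamma)$.
    The set $P\cap\{u=b\}$ is compact, being closed in the compact set $S\cap\{u=b,\ |v|\le a\}$.
    If it missed $\Gamma$, it would be a nonempty union of circles.
    By the Cauchy--Riemann equations, $dx$ vanishes nowhere along a regular level curve of $u|_S$, so such a circle would contradict \eqref{eq-period}.
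    This proves the claim.

    By Sard's theorem again, the measure of $u(P)$ is at most that of $u(\Gamma)$, hence at most $\ell$.
    As $u(P)$ is an interval containing $0$, we get $|u|\le\ell<n$ on $P$.
    Thus $P$ is compact.

    \hs
    \noindent\emph{Step 3: The surface $P$ is a graph.}
    Since $\omega$ is exact, $\partial P$ is nonempty.
    The holomorphic map $w:P\to\{|v|\le a\}$ is therefore nonconstant.
    The preimage of the boundary is exactly $\partial P$, so this map is a branched covering of some degree $d\ge1$, unbranched along $\partial P$.
    Each circle $\gamma$ of $\partial P$ covers one of the circles $\{v=\pm a\}$, so $\iota(\gamma)$ is essential in the cylinder $\Sigma$.
    Being embedded, it generates $H_1(\Sigma)$, and hence $\gamma$ covers with degree one.
    Thus $\partial P$ consists of $2d$ circles, all essential in $\Sigma$.

    Among three disjoint essential circles in a cylinder, one separates the other two.
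    Since the interior of $P$ is connected, it follows that $2d\le2$.
    So $d=1$, and $P$ is the graph of a holomorphic map, which is null-homotopic by \eqref{eq-period}.
\end{proof}

\subsection{The doubly fibered torus}

\begin{proof}[Proof of Proposition~\ref{prop-torus}]
    For $c,y\in S^1$ put $\gamma_c(y)=(g_c(y),y)$, and let $T'$ be the union of the circles $\gamma_c$.
    The submersion $\pi=z\circ\Phi_1^{-1}\circ\iota$ records the vertical leaf through a point.
    Along the graphs of Lemma~\ref{lemma-graph}, the map $(\pi,w)$ is a local diffeomorphism.
    On the open set where it is a local diffeomorphism, define a vector field $W$ by $d\pi(W)=0$ and $dw(W)=1$.
    The $\gamma_c$ are the integral curves of $W$ starting on $S^1\times\{0\}$.
    Hence $g_c(y)$ is smooth in $(c,y)$, and for each $y$ the map $c\mapsto g_c(y)$ is an embedding isotopic to the core.
    So $T'$ is a $w$-fibered torus.
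    It is invariant because $\sigma$ preserves $S^1\times\{0\}$ and $\sigma_*W=-W$.

    Each $\iota(\gamma_c)$ is an essential circle in the vertical leaf with label $\pi(c,0)$.
    The loop $c\mapsto\pi(c,0)$ is immersed because $(\pi,w)$ is a local diffeomorphism along $S^1\times\{0\}$, and it is essential because $\iota_*e_1=\pm e_1$.
    To see that $T$ is $z$-fibered, it remains to show that this loop is injective.

    Let $\{w=h(z)\}$ be the graph given by Lemma~\ref{lemma-graph} for the horizontal leaf through $\iota(0,0)$.
    Then $g_c\circ h$ is a null-homotopic self-map of the closed annulus $\{|u|\le n\}$, so it has a fixed point by the Lefschetz theorem.
    In other words, the graph of every $g_c$ meets the graph of $h$.
    Suppose that $\pi(c,0)=\pi(c',0)$.
    The graphs of $g_c$ and $g_{c'}$ then lie in a single vertical leaf.
    This leaf meets the horizontal leaf only once, so the two graphs have a common point.
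    As the leaf is embedded, they coincide near that point.
    The identity theorem gives $g_c=g_{c'}$, and hence $c=c'$.
\end{proof}

\section{Taming forms and Moser deformation}\label{section-moser}

Recall that a two-form $\Omega$ \emph{tames} an almost complex structure $J$ if $\Omega(\xi,J\xi)>0$ for all $\xi\ne0$.
Such a form is nondegenerate.
Given an almost complex structure $J$ on $X$ and a torus $N\subset X$, a \emph{taming primitive} for $(J,N)$ is a one-form $\theta$ on $X$ such that
\[
    d\theta\text{ tames }J,\qquad d\theta|_{TN}=0,\qquad \theta=\lambda\text{ outside a compact set}.
\]
These conditions are convex in $\theta$.
We call $(J,N)$ \emph{admissible} if it has a taming primitive.

\subsection{Paths of admissible pairs}

\begin{lemma}\label{lemma-moser}
    Let $(I_t,N_t)$, $0\le t\le1$, be a path of invariant admissible pairs, where the $I_t$ are tamed by $\omega$ and equal $\Jst$ outside a fixed compact set.
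    If $N_0$ and $N_1$ are $\omega$-Lagrangian, then they are joined by a path of invariant $\omega$-Lagrangian tori.
\end{lemma}
\begin{proof}
    Choose a compactly supported smooth isotopy $\phi_t$ with $\phi_t(N_0)=N_t$.
    If $\theta$ is a taming primitive at time $t_0$, then $(\phi_{t_0}\phi_t^{-1})^*\theta$ is one at all times $t$ near $t_0$.
    For $t_0=0,1$ we can take $\theta=\lambda$.
    A partition of unity in $t$, followed by averaging over $\sigma$, gives a path of invariant taming primitives $\theta_t$, equal to $\lambda$ outside a fixed compact set, with $\theta_0=\theta_1=\lambda$.

    The forms $\omega_{s,t}=(1-s)\omega+s\,d\theta_t$, $0\le s\le1$, tame $I_t$ and so are symplectic.
    The vector fields $V_{s,t}$ defined by $\omega_{s,t}(V_{s,t},\cdot)=\lambda-\theta_t$ are invariant and compactly supported, and vanish for $t=0,1$.
    Integrating them in $s$ gives diffeomorphisms $m_t$ commuting with $\sigma$ such that $m_t^*d\theta_t=\omega$ and $m_0=m_1=\id$.
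    The required path is $m_t^{-1}(N_t)$.
\end{proof}

\subsection{Admissibility of fibered tori}

\begin{lemma}\label{lemma-thurston}
    Let $J$ be an almost complex structure on $X$ equal to $\Jst$ outside $X_a$, where $a>0$.
    Let $\Phi$ be an orientation-preserving diffeomorphism of $X$ such that the oriented cylinders $\Phi(\{z\}\times\A)$ are $J$-holomorphic.
    If $N$ is $z$-fibered and $\Phi(N)\subset X_a$, then $(J,\Phi(N))$ has a taming primitive equal to $\lambda$ outside $X_{a+1}$.
    The same holds with $z$ and $w$ exchanged.
\end{lemma}
\begin{proof}
    \emph{Step 1: A form positive on the fibers.}
    Let $C=z(N)$, and let $\kappa$ be a one-form on $\A$ which vanishes nowhere on $TC$.
    Since $dy$ has period $\pm1$ on the fiber circles of $N$, there is a function $f$ on $\A$ such that $(f(z)-v)\,dy$ has period zero on each of them.
    Its primitives of mean zero on these circles define a smooth function $F$ on $N$.
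    The form $dF-(f(z)-v)\,dy$ on $N$ vanishes along the circles, so it equals $k\,z^*\kappa$ for a function $k$, which we extend to $X$.
    Put
    \[
        \eta=(f(z)-v)\,dy+k\,z^*\kappa.
    \]
    Then $\eta$ restricts to $dF$ on $N$, and $d\eta$ restricts to $dy\wedge dv$ on every cylinder $\{z\}\times\A$.

    \hs
    \noindent\emph{Step 2: Thurston's construction.}
    The structure $I=\Phi^*J$ preserves $\ker dz$, and induces the standard orientations on $\ker dz$ and on $TX/\ker dz$.
    Hence $(dx\wedge du)(\xi,I\xi)\ge0$, with equality only for $\xi\in\ker dz$.
    For nonzero $\xi\in\ker dz$ we have $d\eta(\xi,I\xi)>0$.
    By compactness of the unit tangent bundle over $\Phi^{-1}(X_{a+1})$, the form $d\eta+M\,dx\wedge du$ tames $I$ on that set for large $M$.
    It vanishes on $TN$, since $z(N)$ is a curve.
    Thus the differential of $\alpha=\Phi_*(\eta-Mu\,dx)$ tames $J$ on $X_{a+1}$ and restricts to zero on $\Phi(N)$.

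    \hs
    \noindent\emph{Step 3: Matching with $\lambda$.}
    Let $\chi(r)$ be nondecreasing, with $\chi=0$ for $r\le a$ and $\chi=1$ for $r\ge a+\frac12$.
    From $\lambda\circ\Jst=r\,dr$ we get
    \begin{equation}\label{eq-convex}
        d(\chi\lambda)(\xi,\Jst\xi)=\chi\,|\xi|^2+\chi'\bigl(r\,dr(\xi)^2+\lambda(\xi)^2/r\bigr)\ge0.
    \end{equation}
    Let $\beta$ be a function supported in $X_{a+1}$ and equal to $1$ on $X_{a+1/2}$, and put $\theta=\chi\lambda+\varepsilon\beta\alpha$ with $\varepsilon>0$.
    On $X_a$ we have $d\theta=\varepsilon\,d\alpha$, which tames $J$ and restricts to zero on $\Phi(N)$.
    For $a\le r\le a+\frac12$, the form $d\theta=d(\chi\lambda)+\varepsilon\,d\alpha$ tames $J=\Jst$ by \eqref{eq-convex}.
    For $r\ge a+\frac12$, the form $d\theta=\omega+\varepsilon\,d(\beta\alpha)$ tames $\Jst$ once $\varepsilon$ is small.
\end{proof}

\subsection{The equivariant isotopy}

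\begin{proof}[Proof of Proposition~\ref{prop-equivariant}]
    Let $T$ and $T'$ be the tori of Proposition~\ref{prop-torus}; both are invariant.
    Lemma~\ref{lemma-straighten} gives a path $T_t$ of invariant $z$-fibered tori from $Z$ to $T$, and a path $T'_t\subset X_n$ of invariant $w$-fibered tori from $T'$ to $Z$.
    Since $\Phi_1(T)=\iota(T')$, we obtain two consecutive paths of invariant pairs
    \[
        (\Jst,Z)\xrightarrow{\ (J_t,\ \Phi_t(T_t))\ }(J_1,\iota(T'))\xrightarrow{\ (J_1,\ \iota(T'_t))\ }(J_1,\iota(Z)).
    \]
    The pairs on the first path are admissible by Lemma~\ref{lemma-thurston}, with $\Phi=\Phi_t$ and $a$ large.
    For the second path, the same lemma with $\Phi=\id$ and $a=n$ gives a taming primitive $\theta$ for $(\Jst,T'_t)$ such that $\theta-\lambda$ is supported in $X_{n+1}\subset\Int X_{4n}$.
    The differential of $\lambda+\iota_*(\theta-\lambda)$ is $\iota_*d\theta$ on $\iota(X_{4n})$ and $\omega$ elsewhere, so this form is a taming primitive for $(J_1,\iota(T'_t))$.
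    Concatenate the two paths, making them stationary near the junction, and apply Lemma~\ref{lemma-moser}.
\end{proof}

\section{Conclusion of the proof}\label{section-descent}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
    Apply Lemma~\ref{lemma-lift} and Proposition~\ref{prop-equivariant}, and divide by $\sigma$.
    This gives a path of Lagrangian embeddings $j_t:K\to T^*K$ such that $j_0$ is the zero section and $j_1(K)=L$.
    The forms $\lambda$ and $dx$ descend to $T^*K$, and $[j_t^*dx]=[dx]$ spans $H^1(K;\R)$.
    Write $[j_t^*\lambda]=c(t)[dx]$.
    As $L$ is exact, $c(0)=c(1)=0$.
    Composing $j_t$ with the fiberwise translation by $-c(t)\,dx$ therefore leaves $j_0$ and $j_1$ unchanged, and makes every $j_t^*\lambda$ exact.

    Now write $j_t^*\lambda=df_t$, with $f_t$ smooth in $t$.
    Cartan's formula gives
    \[
        j_t^*\bigl(\omega(\partial_tj_t,\cdot)\bigr)=-dG_t,\qquad G_t=\lambda(\partial_tj_t)-\partial_tf_t.
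    \]
    Choose a smooth compactly supported function $H$ on $[0,1]\times T^*K$ with $H_t\circ j_t=G_t$, and define $X_{H_t}$ by $\omega(X_{H_t},\cdot)=-dH_t$.
    The difference $X_{H_t}\circ j_t-\partial_tj_t$ is $\omega$-orthogonal to the Lagrangian $j_t(K)$, hence tangent to it.
    So the flow of $H_t$ carries the zero section to $L$, and its inverse is the required isotopy.
\end{proof}

\begin{remark}
    Omitting $\sigma$ throughout gives a proof of the torus theorem \cite[Theorem~B]{DRGI}.
    In Lemma~\ref{lemma-lift} one chooses the diffeomorphism $T^2\to L$ so that $\iota_*=\id$, and in the last proof one translates by a combination of $dx$ and $dy$.
\end{remark}

\appendix
\section{Equivariant straightening of fibered tori}\label{appendix}

This appendix supplies the paths of fibered tori used in the proof of Proposition~\ref{prop-equivariant}.
The statement is purely topological.
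We use curve shortening because it handles parameters and symmetry at the same time.

\begin{lemma}\label{lemma-straighten}
    Every invariant $z$-fibered torus $N$ is joined to $Z$ by a path of invariant $z$-fibered tori which stays in every box $\{|u|\le b,\ |v|\le b'\}$ containing $N$.
    The same holds for $w$-fibered tori.
\end{lemma}
\begin{proof}
    The curve shortening flow $\partial_\tau\gamma=\partial_s^2\gamma$, where $s$ is arc length, is a parabolic flow with unique solutions \cite{GH}.
    It depends smoothly on the initial curve, commutes with isometries and reparametrizations, and does not increase length.
    Grayson's theorem \cite[Theorem~0.1]{Grayson} applies to surfaces in which compact sets have compact convex hulls, such as $\A$.
    It says that an embedded closed curve, which remains embedded under the flow, either shrinks to a point in finite time, or flows for all time with curvature tending uniformly to zero.

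    An essential circle in $\A$ cannot shrink to a point, so its total absolute curvature is eventually less than $\pi/2$.
    Any two of its unit tangent vectors then have positive inner product.
    Since their integral is $\pm1\in\C$, the circle is a graph over the core.
    The tangent angle and the height $\operatorname{Im}\gamma$ both satisfy the heat equation $\partial_\tau=\partial_s^2$.
    By the maximum principle, graphs remain graphs, and $\max|\operatorname{Im}\gamma|$ does not increase.
    Being a graph is an open condition, so all circles of a compact family are graphs after a common time.
    Scaling their heights to zero then takes them to the core.
    This deformation commutes with the half-translation and with the map $-\id$ of $\A$, which are the two factors of $\sigma$.

    Apply it first to all the fiber circles of $N$ at once.
    This deforms $N$ through invariant $z$-fibered tori to $C\times S^1$, where $C=z(N)$.
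    Then apply it to $C$.
    The $w$-fibered case is identical.
\end{proof}

\begin{thebibliography}{DRGI16}

\bibitem[Abo12]{Abouzaid}
M.~Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class}, Invent. Math. \textbf{189} (2012), 251--313.

\bibitem[AK18]{AK}
M.~Abouzaid and T.~Kragh, \emph{Simple homotopy equivalence of nearby Lagrangians}, Acta Math. \textbf{220} (2018), 207--237.

\bibitem[ABH26]{ABH}
N.~Adaloglou, G.~Bargall\'o i G\'omez, and J.~Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.

\bibitem[CS19]{CS}
K.~Cieliebak and M.~Schwingenheuer, \emph{Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$}, Pacific J. Math. \textbf{299} (2019), 427--468.

\bibitem[DRGI16]{DRGI}
G.~Dimitroglou Rizell, E.~Goodman, and A.~Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\C P^2$}, Geom. Funct. Anal. \textbf{26} (2016), 1297--1358.

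\bibitem[DS95]{DS}
J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem[FSS08]{FSS}
K.~Fukaya, P.~Seidel, and I.~Smith, \emph{Exact Lagrangian submanifolds in simply-connected cotangent bundles}, Invent. Math. \textbf{172} (2008), 1--27.

\bibitem[GH86]{GH}
M.~Gage and R.~S.~Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem[GWY26]{GWY}
Y.~Gao, W.~Wu, and T.~Yuan, \emph{Nearby Lagrangians in the cotangent bundle of the Klein bottle}, arXiv:2611.01506.

\bibitem[Gom04]{Gompf}
R.~E.~Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004), 177--206.

\bibitem[Gra89]{Grayson}
M.~A.~Grayson, \emph{Shortening embedded curves}, Ann. of Math. (2) \textbf{129} (1989), 71--111.

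\bibitem[Gro85]{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hin04]{Hind}
R.~Hind, \emph{Lagrangian spheres in $S^2\times S^2$}, Geom. Funct. Anal. \textbf{14} (2004), 303--318.

\bibitem[HPW16]{HPW}
R.~Hind, M.~Pinsonnault, and W.~Wu, \emph{Symplectomorphism groups of non-compact manifolds, orbifold balls, and a space of Lagrangians}, J. Symplectic Geom. \textbf{14} (2016), 203--226.

\bibitem[Kra13]{Kragh}
T.~Kragh, \emph{Parametrized ring-spectra and the nearby Lagrangian conjecture}, with an appendix by M.~Abouzaid, Geom. Topol. \textbf{17} (2013), 639--731.

\bibitem[MS12]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

\bibitem[Nad09]{Nadler}
D.~Nadler, \emph{Microlocal branes are constructible sheaves}, Selecta Math. (N.S.) \textbf{15} (2009), 563--619.

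\bibitem[Ope26]{OpenAI}
OpenAI, \emph{A counterexample to the nearby Lagrangian conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Thu76]{Thurston}
W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
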